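\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks]{hyperref}
\newcommand{\F}{\mathbb F}
\newcommand{\Alt}{\mathrm{Alt}}\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GO}{\mathrm{GO}}\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PGamL}{\mathrm{P\Gamma L}}\newcommand{\POm}{\mathrm{P\Omega}}
\newcommand{\End}{\mathrm{End}}\newcommand{\Ma}{\mathrm M}
\newcommand{\ce}[1]{\lceil #1\rceil}\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\gen}[1]{\langle #1\rangle}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
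\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp bounds for the base sizes of primitive permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a primitive group of degree $n$ that is not large base, and let $b(G)$ be its base size. We prove that $b(G)\le\ce{\frac12\log n}+2$ with an explicit list of exceptions, whose base sizes we determine. Equality holds infinitely often, and the list answers a question of Moscatiello and Roney-Dougal. We then go below the coefficient $\frac12$. There is an absolute constant $C$ such that if $b(G)>C\log\log n$, then $G$ is built from a classical group in a way that specifies a prime power $\ell$, and $-2\le b(G)-\ce{\log_\ell n}\le3$. The constants $-2$ and $3$, and the order of magnitude $\log\log n$, are best possible.
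\end{abstract}
\maketitle

\section{Introduction}

A \emph{base} for a finite permutation group $G$ is a set of points that no non-identity element fixes pointwise, and the \emph{base size} $b(G)$ is the least size of such a set. Among primitive groups of degree $n$, the base size grows faster than $\log n$ only for the \emph{large base} groups. These are the groups with $\Alt(m)^r\unlhd G\le\Sym(m)\wr\Sym(r)$, for some $r\ge1$, in product action on $r$-tuples of $k$-subsets of an $m$-set. (Logarithms without a subscript have base $2$.)

For the other primitive groups, Liebeck \cite{Lie} proved that $b(G)\le9\log n$. Following work of Halasi, Liebeck and Mar\'oti \cite{HLM}, Moscatiello and Roney-Dougal \cite[Theorem 1]{MR} lowered this to $\ce{\log n}+1$, with the single exception of $\Ma_{24}$ on $24$ points. Mastrogiacomo \cite[Theorem 1.2]{Mas} then obtained the bound $\frac12\log n+6$. His theorem excludes some families of almost simple groups over $\F_2$ and $\F_3$, and also all subgroups of $\AGL_d(2)$ and $\AGL_d(3)$. Our first result includes the affine groups, has the optimal additive constant, and lists the exceptions exactly.

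\begin{mainthm}\label{A}
Let $G$ be a primitive group of degree $n$ that is not large base. Then
\[b(G)\le\ce{\tfrac12\log n}+2\]
if and only if $G$ is neither one of the groups in Table~\ref{tab} nor one of $\Ma_{12}$, $\Ma_{23}$, $\Ma_{24}$ in its natural action. Equality holds for infinitely many $G$.
\end{mainthm}

\begin{table}[ht]
\caption{The infinite families with $b(G)>\ce{\frac12\log n}+2$}\label{tab}
\begin{tabular}{|l|l|l|l|}\hline
$S$ & Action & $b(G)$ & Range\\ \hline\hline
$\SL_d(2)$, $\Sp_d(2)$ & affine & $d+1$ & $d\ge4$\\
 & $1$-spaces & $d$ & $d\ge6$\\ \hline
$\Sp_d(2)$ & cosets of $\GO_d^\pm(2)$ & $d$ & $d\ge6$\\ \hline
$\Omega_d^\pm(2)$ & affine & $d-\delta$ & $d\ge6+2\delta$\\
 & $1$-spaces & $d-1-\delta$ & $d\ge8+2\delta$\\ \hline
$\SL_d(3)$, $\Sp_d(3)$ & affine & $d+1$ & $d\ge10$\\ \hline
$\SL_d(3)$ & $1$-spaces & $d+1$ & $d\ge8$\\ \hline
$\Sp_d(3)$ & $1$-spaces & $d$ & $d\ge14$\\ \hline
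$\Omega_d^\varepsilon(3)$ & affine & $d-\delta$ & $d\ge15+5\delta$\\
 & $1$-spaces & $d-1-\delta$ & $d\ge14+4\delta$\\ \hline
\end{tabular}
\end{table}

In Table~\ref{tab} we have $S\unlhd H\le\GL_d(q)$. In the affine rows $G=\F_q^d{:}H$. In the other rows $H$ contains the scalars and $G$ is its image in $\PGL_d(q)$, and ``$1$-spaces'' means any $S$-orbit of $1$-spaces. We write $\GO$ for the full isometry group of a quadratic form, and set $\delta=1$ if $H\cap\GO_d^\varepsilon(q)=S$, and $\delta=0$ otherwise.

As a consequence we answer \cite[Question 1]{MR}.

\begin{maincor}\label{B}
A primitive group of degree $n$ that is not large base has base size $\log n+1$ if and only if it is $\AGL_d(2)$ with $d\ge3$, or $2^d{:}\Sp_d(2)$ with $d\ge4$ even.
\end{maincor}

The bounds $\ce{\log_2n}+1$ and $\ce{\log_4n}+2$ belong to a pattern that continues through all prime powers. To describe it we need a definition.

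\begin{defn}\label{level}
Let $S$ be one of $\SL(W)$, $\SU(W)$, $\Sp(W)$, $\Omega(W)$, with natural module $W=\F^d$ of characteristic $p$. Let $d\ge9$, $1\le k<d/2$ and $t\ge1$. A primitive group $G$ has \emph{level} $\ell$ if one of the following holds.
\begin{enumerate}
\item[(a)] $G\le L\wr\Sym(t)$ acts on $\Gamma^t$ and has socle $(S/Z(S))^t$, where $L\le\Sym(\Gamma)$ is primitive with socle $S/Z(S)$, and either
\begin{enumerate}
\item[(a1)] $\Gamma$ is an $S$-orbit of $k$-spaces (totally singular, non-degenerate, or non-singular $1$-spaces, if $S\neq\SL(W)$), and $\ell=|\F|^{k^2t}$; or
\item[(a2)] $S=\Sp(W)$, $p=2$, $k=1$, $\Gamma$ is the set of cosets of $\GO^\pm(W)$, and $\ell=|\F|^t$; or
\item[(a3)] $S=\SL(W)$, $\Gamma$ is the set of incident pairs, or of complementary pairs, of subspaces of dimensions $k$ and $d-k$, and $\ell=|\F|^{2k^2t}$.
\end{enumerate}
\item[(b)] $G=V{:}H$ is affine, $S$ is subnormal in $H$, and $V$ is the direct sum of the $H$-translates of $[V,S]$. As an $\F_pS$-module, $[V,S]$ is $W^k$, or $(W\oplus W^*)^k$ with $S=\SL(W)$. Here $|V|=|\F|^{dkt}$ and $\ell=|\F|^{k^2t}$.
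\end{enumerate}
\end{defn}

\begin{mainthm}\label{C}
There is an absolute constant $C$ with the following property. Let $G$ be a primitive group of degree $n$ that is not large base, with $b(G)>C\log\log n$. Then $G$ has level $\ell$ for some prime power $\ell$, and
\[\ce{\log_\ell n}-2\le b(G)\le\ce{\log_\ell n}+3.\]
If also $b(G)>C(\log n)^{1/3}$, then $b(G)\le\ce{\log_\ell n}+2$.
\end{mainthm}

We do not compute $C$. In other respects the theorem is optimal: we show in Section~\ref{sharp} that each of the three bounds is attained infinitely often, and that neither threshold can be replaced by a function of smaller order.

\begin{maincor}\label{D}
Let $G$ range over the primitive groups that are not large base, and let $n$ be the degree of $G$.
\begin{enumerate}
\item For each prime power $\ell$, all but finitely many $G$ either have level less than $\ell$ or satisfy $b(G)\le\ce{\log_\ell n}+2$.
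\item The limit points of $b(G)/\log n$ as $n\to\infty$ are precisely $0$ and the numbers $1/\log\ell$, with $\ell$ a prime power.
\end{enumerate}
\end{maincor}

The affine part of Theorem~\ref{C} is related to the work of Liebeck and Shalev \cite{LS} and of Duyan, Halasi and Mar\'oti \cite{DHM}, which determines the base size of an irreducible linear group up to a constant factor. Our proofs depend on the classification of finite simple groups through the results that we quote, but need no new computer calculations. The terms \emph{standard action} and \emph{subspace action} are used as in \cite[Definitions 1.1 and 1.2]{MR}.

\section{Constructions of bases for classical groups}

In this section $W=\F^d$ is the natural module for a classical group, with $\F=\F_{q^2}$ in the unitary case and $\F=\F_q$ otherwise. If there is a form, then $B$ is the non-degenerate sesquilinear form, and $Q$ is the quadratic form in the orthogonal case. Maps act on the right. We begin with some known results.

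\begin{lemma}\label{known}\leavevmode
\begin{enumerate}
\item Let $G$ be primitive and almost simple with classical socle $G_0$, and let $G_0\le G_1\unlhd G$. If $G/G_1$ has a subnormal series with $s$ factors, all cyclic, then $b(G)\le b(G_1)+s$.
\item On $k$-spaces, with $k\le d/2$, we have $b(\PSL_d(q))\le d/k+5$.
\item On an orbit of $1$-spaces, $b(\mathrm{PGU}_d(q))\le d$ for $d\ge3$. On $2$-spaces, $b(\PGL_d(q))\le\ce{d/2}+2$ for $d\ge5$.
\item Let $d\ge5$, with $d\ge7$ in the orthogonal case. On an orbit of totally singular or non-degenerate $2$-spaces, the projective isometry group has base size at most $\max\{4,\ce{d/2}\}$.
\item For $q$ even, the base size of $\Sp_d(q)$ on the cosets of $\GO_d^\pm(q)$ is $d$ if $d\ge6$, and at most $5$ if $d=4$.
\end{enumerate}
\end{lemma}

Part (1) is \cite[Lemma 3.3]{MR}. Part (2) and the case $d=4$ of (5) are proved in \cite[Section 3]{HLM}. The rest is in \cite[Theorem 2 and Lemmas 2.6, 2.10, 2.11]{MR}. The next lemma is part of a result of Bailey and Cameron \cite{BC}.

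\begin{lemma}\label{wreath}
Let $L\le\Sym(\Gamma)$ and $m=|\Gamma|\ge2$. If $L$ has at least $t$ regular orbits on $\Gamma^a$, then $L\wr\Sym(t)$ has base size at most $a$ on $\Gamma^t$. In particular, $b(L\wr\Sym(t))\le b(L)+\ce{\log_mt}$.
\end{lemma}

\begin{proof}
Take an $a\times t$ array whose columns lie in distinct regular orbits. Its rows form a base. Appending $j$ arbitrary points to a base for $L$ gives $m^j$ regular orbits, so the second claim follows.
\end{proof}

Our lower bounds come from the following observation; compare \cite[Lemma 2.9]{MR}.

\begin{lemma}\label{lower}
Let $S$ be $\SL(W)$, $\SU(W)$, $\Sp(W)$ or $\Omega(W)$, with $d\ge3$, and $d\ge5$ in the last case. Let $Y<W$.
\begin{enumerate}
\item Some non-trivial unipotent element of $S$ fixes $Y$ pointwise if $Y$ has codimension at least $3$, or if $S$ is linear or symplectic, or if $S$ is orthogonal and $Y$ is degenerate of codimension $2$.
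\item If $Y\le W$ and $Y^\dagger\le W^*$ both have codimension at least $3$, then some transvection in $\SL(W)$ fixes both pointwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Unless $S$ is orthogonal, a transvection with axis containing $Y$ proves (1). In the orthogonal cases, $Y^\perp$ contains independent vectors $u,v$ with $Q(u)=B(u,v)=0$, and we use the Siegel transformation
$w\mapsto w+B(w,u)v-B(w,v)u-Q(v)B(w,u)u$.
For (2), take as axis a hyperplane containing $Y$, and as centre a $1$-space of this hyperplane annihilated by $Y^\dagger$.
\end{proof}

\subsection{Vectors and one-dimensional subspaces}

\begin{lemma}\label{points}
Let $W$ be orthogonal with $\Omega(W)$ quasisimple, and let $\Gamma$ be a $\GO(W)$-orbit of $1$-spaces. Then there are $d$ members of $\Gamma$, spanning $W$, such that every similarity stabilising each of them is scalar.
\end{lemma}

\begin{proof}
Join two members of $\Gamma$ if they are not orthogonal. The spans of the components of this graph are pairwise orthogonal and have sum $W$, so there are at most $d$ of them. As $\Omega(W)$ is irreducible and has no proper subgroup of index at most $d$, the graph is connected.

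Suppose that a connected independent subset of $\Gamma$ spans $Y$, where $0<Y<W$. If each member of $\Gamma$ lay in $Y$ or $Y^\perp$, then $W=Y\oplus Y^\perp$ and the graph would be disconnected. So the subset can be enlarged, and eventually we reach a connected basis $\gen{v_1},\dots,\gen{v_d}$. If $\Gamma$ consists of singular $1$-spaces, we start from the triangle $\gen e,\gen f,\gen{e-Q(w)f+w}$, where $(e,f)$ is a hyperbolic pair and $w\in\gen{e,f}^\perp$ is non-singular.

Let $g$ be a similarity with multiplier $\tau$ such that $v_ig=\lambda_iv_i$ for all $i$. Then $\lambda_i\lambda_j=\tau$ along each edge. Also $\lambda_1^2=\tau$, either because $Q(v_1)\ne0$ or because of the triangle. By connectivity, all the $\lambda_i$ are equal.
\end{proof}

\begin{prop}\label{exact}
Let $q\in\{2,3\}$, and let $S$ be $\SL_d(q)$ with $d\ge3$, or $\Sp_d(q)$ with $d\ge4$, or $\Omega_d^\varepsilon(q)$ with $d\ge q+4$. Let $G$ have one of the actions in Table~\ref{tab}, with $d\ge6$ for the action on cosets. Then $b(G)$ is as given there, and $b(G)>\ce{\frac12\log n}+2$ exactly in the stated range.
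\end{prop}

\begin{proof}
The action on cosets is covered by Lemma~\ref{known}(5). In the affine case $b(G)=b(H)+1$, where $H$ acts on vectors.

Let $S$ be linear or symplectic. By Lemma~\ref{lower} every base spans $W$. This settles the affine case, and the action on $1$-spaces for $q=2$. For $\SL_d(3)$, any $d$ independent $1$-spaces are fixed by a conjugate of $\mathrm{diag}(-1,-1,1,\dots,1)$, so $b(G)=d+1$. For $\Sp_d(3)$, take a basis with $B(v_i,v_j)=1$ for all $i<j$; this Gram matrix is non-singular as $d$ is even. A similarity with $v_ig=\lambda_iv_i$ has all products $\lambda_i\lambda_j$ ($i\ne j$) equal, so is scalar. Hence $b(G)=d$.

Now let $S$ be orthogonal. We must show that the base size is $d-1-\delta$, both on vectors and on an orbit $\Gamma$ of $1$-spaces. A non-degenerate $2$-space $P$ contains vectors of each non-zero norm, so the natural map $\GO(P)\to\GO(W)/S$ is onto. Thus if $\delta=0$ then some non-trivial element of $H$ fixes $P^\perp$ pointwise. Together with Lemma~\ref{lower}, this proves the lower bound.

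For the upper bound, let $P=\gen{e,f}$ for a hyperbolic pair $(e,f)$, and let $Y=P^\perp$. Both $\GO(P)$ and $\GO(W)/S$ have order $2(q-1)$, so $\GO(P)\cap S=1$. Hence the pointwise stabiliser $H\cap\GO(P)$ of $Y$ is trivial if $\delta=1$, and in all cases only its identity fixes $e$. This deals with vectors. Next, there are $d-2$ members of $\Gamma$ spanning $Y$ whose joint stabiliser is scalar on $Y$. For $q=3$ this is Lemma~\ref{points}, and for $q=2$ it follows from the irreducibility of $\GO(Y)$. They form a base if $\delta=1$. If $\delta=0$, we add $\gen{e+y}\in\Gamma$, where $\gen y$ is one of them.

Finally, $b(G)>\ce{\frac12\log n}+2$ if and only if $n\le4^{b(G)-3}$. The degree is $q^d$ in the affine case, and $(q^d-1)/(q-1)$ for linear and symplectic groups on $1$-spaces. In the remaining cases it lies within $2^{d/2}$ of $2^{d-1}$ if $q=2$, and within $3^{d/2}$ of $3^{d-1}/2$ if $q=3$. Substituting these values gives the ranges.
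\end{proof}

\subsection{Subspaces of dimension at least three}

In this subsection $W$ carries a form.

\begin{lemma}\label{graph}
Let $W=(E\oplus E')\perp Z$, where $E$ and $E'$ are totally singular. Let $\kappa$ be a possibly degenerate form on $E$, of the same kind as the form on $W$, and let $\varphi:E\to Z$ be linear. Then there is a linear map $\psi:E\to E'$ such that $e\mapsto e+e\psi+e\varphi$ embeds $(E,\kappa)$ isometrically in $W$.
\end{lemma}

\begin{proof}
As $\psi$ varies, $\beta(u,v)=B(u\psi,v)$ runs through all sesquilinear forms on $E$. The form induced on $E$ is the one induced by $\varphi$ plus $\beta(u,u)$, $\beta(u,v)-\beta(v,u)$ or $\beta(u,v)+\beta(v,u)^q$, in the orthogonal, symplectic and unitary cases respectively. Every quadratic, alternating or hermitian form has such an expression.
\end{proof}

We call the image a \emph{graph} of $\varphi$. If a similarity is scalar on $E\oplus E'$ and stabilises a graph of $\varphi$, then it acts as the same scalar on $E\varphi$.

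\begin{lemma}\label{sing}
Let $G$ be a projective group of similarities, acting on a set $\Gamma$ which is an orbit of totally singular $k$-spaces under $\SU(W)$, $\Sp(W)$ or $\Omega(W)$, with $k\ge3$. Then $b(G)\le k+\ce{d/k}$, unless $W$ is orthogonal with $d=2k$ and $k$ even, in which case $b(G)\le k+3$.
\end{lemma}

\begin{proof}
Write $W=(E\oplus E')\perp Z$ with $E\in\Gamma$, and let $(e_i)$ and $(f_i)$ be dual bases of $E$ and $E'$. For $I\subseteq\{1,\dots,k\}$ let $U_I=\gen{e_i,f_j: i\in I,\ j\notin I}$.

Outside the exceptional case, take $E,U_{\{1\}},\dots,U_{\{k\}}\in\Gamma$, and note that $\gen{e_i}=E\cap U_{\{i\}}$ and $\gen{f_i}=\bigcap_{j\ne i}U_{\{j\}}$. In the exceptional case, take $E$, $E'$ and the $k$ spaces $U_{\{i,i+1\}}$, with indices modulo $k$. These meet $E$ in even codimension, so lie in $\Gamma$. Now $\gen{e_i}=E\cap U_{\{i-1,i\}}\cap U_{\{i,i+1\}}$ and $\gen{f_i}=E'\cap\gen{e_j:j\ne i}^\perp$. In both cases, a similarity $g$ stabilising the chosen spaces satisfies $e_ig=\lambda_ie_i$ and $f_ig=\mu_if_i$ for some scalars $\lambda_i,\mu_i$.

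Add the totally singular space spanned by the vectors $e_i+\sum_{j>i}f_j\pm\sum_{j<i}f_j$, where the sign is $+$ exactly in the symplectic case. This forces $\lambda_i=\mu_j$ for $i\ne j$, so $g$ is scalar on $E\oplus E'$, since $k\ge3$. Finally, add totally singular graphs of $\ce{d/k}-2$ maps whose images span $Z$.
\end{proof}

\begin{lemma}\label{nondeg}
Let $d\ge7$ and $3\le k\le d/2$. On an orbit $\Gamma$ of non-degenerate $k$-spaces, the projective isometry group has base size at most $2\ce{d/2}$.
\end{lemma}

\begin{proof}
Write $U\in\Gamma$ as $P\perp X$, with $P$ a hyperbolic plane. As $\dim U^\perp\ge\dim X+2$, there is an isometric copy $X'$ of $X$ in $U^\perp$, and $P=U\cap(P\perp X')$. By Witt's lemma, every hyperbolic plane is therefore an intersection of two members of $\Gamma$. Now apply Lemma~\ref{known}(4).
\end{proof}

\subsection{Regular orbits when $d/k$ is large}

The results of this subsection are needed only for Theorem~\ref{C}. Let $\zeta$ generate $\F^*$, and let $J$ be the nilpotent $k\times k$ Jordan block. A semilinear bijection of $\F^k$ that commutes with $\zeta I$, $J$ and $J^T$ is scalar. Generators of the matrix algebra are used in a similar way in \cite{HLM}.

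\begin{prop}\label{regular}
Let $L\le\Sym(\Gamma)$ and $\ell$ be as in Definition~\ref{level}(a) with $t=1$. Put $m=|\Gamma|$, $x=d/k$ and $y=\ce{\log_\ell m}$, and assume that $x\ge40$. Then $L$ has at least $2^{x/2}$ regular orbits on $\Gamma^{y+3}$. The same holds on $\Gamma^{y+2}$, except possibly in case (a1) with $S=\SL(W)$ and $x<4k+32$.
\end{prop}

\begin{proof}
The number of regular orbits on $\Gamma^a$ does not decrease with $a$. We consider four cases.

\smallskip\noindent\emph{Case (a1), with a form.} Distinct maps in Lemma~\ref{graph} have distinct graphs, so $m\ge|\F|^{k(d-2k)}$. Hence $a:=\ce x\le y+2$. We construct $2^{a-9}$ tuples $(U_0,\dots,U_{a-1})$ in distinct regular orbits.

By Lemma~\ref{graph}, every form of the appropriate kind in dimension $9k$ embeds in $W$. So we may choose independent $U_0,\dots,U_8\in\Gamma$, with bases, such that the matrices $M_{ij}$ of $B$ on $U_i\times U_j$ ($i<j$) take any prescribed values. We require that
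\begin{equation}\label{gram}
M_{0j}=I\quad(1\le j\le8),\qquad
(M_{ij})_{1\le i\le4,\ 5\le j\le8}=\begin{pmatrix}I&\zeta I&J&J^T\\0&I&0&0\\0&0&I&0\\0&0&0&I\end{pmatrix}.
\end{equation}
Let $g$ be a semisimilarity, with multiplier $\tau$ and field automorphism $\sigma$, that stabilises each of these $U_i$ and has matrix $A_i$ on it. Then $A_iM_{ij}A_j^*=\tau M_{ij}^\sigma$, where $*$ is the transpose, or the conjugate transpose in the unitary case. The equations with $i=0$ show that $A_1,\dots,A_8$ are all equal, to $A$ say. From $M_{15}=I$ we get $AA^*=\tau I$, and so $A_0=A$. Thus $AMA^{-1}=M^\sigma$ for $M\in\{\zeta I,J,J^T\}$. It follows that $g$ is linear, and is scalar on $X=U_0\oplus\dots\oplus U_8$.

By \eqref{gram}, $X$ contains a non-degenerate subspace $X_0$ of dimension at least $4k\ge2k+2$. Write $X_0=(E\oplus E')\perp Z_0$, with $E$ and $E'$ totally singular $k$-spaces and $Z_0\ne0$. Since $\dim W/X\le(a-9)k$, we may fix linear maps $\theta_i:E\to X_0^\perp$, for $9\le i<a$, whose images span $W$ modulo $X$. Given any linear maps $\eta_i:E\to Z_0$, let $U_i\in\Gamma$ be a graph of $\eta_i+\theta_i$.

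Suppose that $g$ maps the tuple obtained from $(\eta_i)$ to that obtained from $(\eta_i')$. After scaling, $g$ is linear and trivial on $X$, and so stabilises $X_0^\perp$. Comparing components in $E\oplus E'\oplus Z_0\oplus X_0^\perp$ shows that $\eta_i=\eta_i'$ and that $g$ is trivial on $E\theta_i$. Hence $g=1$, as required.

\smallskip\noindent\emph{Case (a3).} Here $m\ge q^{2k(d-2k)}$, so again $a:=\ce x\le y+2$. Regard a point as a pair $(U,U^\dagger)$ of $k$-spaces of $W$ and $W^*$, whose pairing is zero or non-degenerate according to the type of $\Gamma$. Choose nine points with $U_0,\dots,U_8$ independent, such that the matrices $M_{ij}$ of the pairings on $U_i\times U_j^\dagger$ satisfy \eqref{gram}, and also $M_{i0}=I$ for $1\le i\le8$ and $M_{51}=0$.

No duality fixes all nine points, since $M_{15}$ and $M_{51}$ have different ranks. If a semilinear map fixes them, with matrices $A_i$ on $U_i$ and $C_j$ on $U_j^\dagger$, then $A_iM_{ij}C_j^T=M_{ij}^\sigma$. So $C_j^T=A_0^{-1}$ for $j\ge1$, and $A_1=\dots=A_8$, and $M_{15}=I$ gives $A_1=A_0$. As before, the map is linear and is scalar on $X=U_0\oplus\dots\oplus U_8$. It also stabilises the annihilator $Z$ of $U_0^\dagger$, and $W=U_1\oplus Z$.

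For $9\le i<a$ let $U_i=\{u+u\theta_i:u\in U_1\}$, where the images of the maps $\theta_i:U_1\to Z$ span $W$ modulo $X$. Only the identity of $L$ fixes the first nine points and all these $U_i$. There are at least two choices for each $U_i^\dagger$ with $i\ge9$, so we obtain $2^{a-9}$ regular orbits.

\smallskip\noindent\emph{Case (a2).} Here $m=q^{d/2}(q^{d/2}\pm1)/2$. If $q=2$ then $b(L)=d\le y+1$, and if $q\ge4$ then $b(L)\le d+1\le y+1$, by Lemma~\ref{known}. Appending a point to a base gives $m\ge2^{d/2}$ regular orbits.

\smallskip\noindent\emph{Case (a1), with $S=\SL(W)$.} Now $m>q^{k(d-k)}$, so $y\ge\fl x$. Let $a=\fl x+j$ with $j\in\{2,3\}$, and let $e=ak-d$, so that $(j-1)k<e\le jk$. We pass to dimension $e$ by the Gale transform, that is, by a reflection functor in the sense of \cite{BGP}.

Let $K=\F^e$, and let $c$ be the base size of $\PGamL(K)$ on subspaces of codimension $k$. Then $c\le e/\min\{k,e-k\}+7$, by duality and Lemma~\ref{known}(1),(2); for $e=2$ this is clear directly. So $c\le10$ if $j=3$, and $c\le k+8$ if $j=2$. We assume that $x\ge4k+32$ if $j=2$, so that $a-2c\ge x/2$ in both cases.

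Let $K_1,\dots,K_{2c}$ list a base twice, and let $K_{2c+1},\dots,K_a$ be arbitrary subspaces of codimension $k$. The members of a base have zero intersection, as otherwise a transvection would fix them all. Hence $\bigcap_{i\ne r}K_i=0$ for each $r$. Choose surjections $\pi_i:K\to\F^k$ with kernels $K_i$, use them to embed $K$ in $(\F^k)^a$, and identify the quotient with $W$. The $a$ summands map injectively to $k$-spaces $U_1,\dots,U_a$ of $W$.

Suppose that a semilinear map $g$ takes this tuple to the one obtained from $(\pi_i')$, with kernels $K_i'$. Then $g$ lifts to a map $g_1\oplus\dots\oplus g_a$ of $(\F^k)^a$, which induces a semilinear map $h$ of $K$ with $\pi_ig_i=h\pi_i'$. So $K_ih=K_i'$ for all $i$. Taking $i\le2c$ shows that $h$ is scalar, and hence $K_i=K_i'$ for all $i$. When the two tuples come from the same choices, each $g_i$ is that same scalar, and so is $g$. This gives at least $2^{a-2c}$ regular orbits.
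\end{proof}

\begin{lemma}\label{tensor}
Let $P=(\GL_d(\F)\circ\GL_k(\F)).\mathrm{Aut}(\F)$ act naturally on $\F^d\otimes\F^k$, and let $a=\ce{d/k}+1\ge5$. Then $P$ has at least $2^{a-5}$ regular orbits on $a$-tuples of vectors.
\end{lemma}

\begin{proof}
Identify $a$-tuples with linear maps $\varphi:(\F^k)^a\to\F^d$. An element of $P$ acts as $\varphi\mapsto h^{-1}\varphi g$, where $h$ and $g$ are semilinear maps of $\F^k$ and $\F^d$ with the same field automorphism, and $h$ acts diagonally. Fix $Y\le\F^k$ of dimension $(a-1)k-d$. For each choice of $k\times k$ matrices $M_6,\dots,M_a$, take a surjection $\varphi$ with kernel
\[\{(u,\,v,\,\zeta u,\,uJ,\,uJ^T,\,uM_6,\dots,uM_a):u\in\F^k,\ v\in Y\}.\]
If $h^{-1}\varphi g=\varphi'$ for two such surjections, then $h$ maps one kernel to the other. So $h$ commutes with $\zeta I$, $J$ and $J^T$, and after scaling $h=1$. Then the kernels agree, so $\varphi=\varphi'$ and $g=1$.
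\end{proof}

\section{Proof of Theorem~\ref{A}: almost simple groups}

From now on we write $f(n)=\ce{\frac12\log n}+2$. Thus $f(n)\ge j+3$ whenever $n>4^j$ with $j$ an integer. In particular, $f(n)$ is at least $4$, $5$, $6$, $7$, $8$ when $n$ exceeds $4$, $16$, $64$, $256$, $1024$ respectively.

\begin{thm}\label{AS}
Let $G$ be an almost simple primitive group of degree $n$ that is not large base. Then $b(G)>f(n)$ if and only if $G$ is in Table~\ref{tab} or is $\Ma_n$ with $n\in\{12,23,24\}$.
\end{thm}

\subsection{Partitions}

\begin{lemma}\label{part}
Let $G=\Sym(su)$ act on the $n$ partitions into $s\ge2$ parts of size $u\ge2$, where $su\ge6$. Then $b(G)\le f(n)$, and $b(G)\le\log\log n+O(1)$.
\end{lemma}

\begin{proof}
The exact values found by Morris and Spiga \cite[Theorem 1.1]{MS} satisfy $b(G)\le\max\{4,\ce{\log(u+3)}+1\}$, unless $(s,u)=(2,4)$, when $b(G)=5$ and $n=35$. So we may assume that $u\ge6$. Both claims then follow from $n\ge\frac12\binom{2u}u\ge\max\{2^u,(u+3)^2\}$.
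\end{proof}

\subsection{Classical groups in subspace actions}

\begin{prop}\label{subspace}
Theorem~\ref{AS} holds for subspace actions.
\end{prop}

\begin{proof}
Let $G_0$ be the socle of $G$, and let $b=b(G)$. By \cite{KL,BHR} (see \cite[Proposition 3.12]{MR}), the action is equivalent to one of the following.
\begin{enumerate}
\item[(i)] $G_0$ acts on an orbit of $k$-spaces with $k\le d/2$. Moreover $G\le\PGamL(W)$, unless $G_0$ is linear and $d=2k$.
\item[(ii)] $G_0=\Sp_d(q)'$, with $q$ even, acts on quadratic forms of a given type.
\item[(iii)] $G_0=\PSL_d(q)$ acts on incident or complementary pairs of subspaces of dimensions $k<d/2$ and $d-k$.
\item[(iv)] $G_0=\Sp_4(q)$, with $q\ge4$ even, acts on the cosets of a Borel subgroup.
\item[(v)] $G_0=\POm_8^+(q)$ acts on the cosets of a parabolic subgroup fixing a totally singular $2$-space, and $G\not\le\PGamL(W)$.
\end{enumerate}
All estimates for $n$ below are read from the usual degree formulae; see \cite[Table 4.1.2]{BG}. We use Lemma~\ref{known} freely. By its first part, passing from isometries to similarities costs at most one base point, and so does passing from linear to semilinear maps.

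We first simplify (i). Let $G_0$ be orthogonal with $d\le6$, and let $k\ge2$. An action on non-degenerate $k$-spaces is a non-subspace action of an isomorphic linear, unitary or symplectic group, with $b\le4$ by \cite[Table 3]{Bur}. An action on totally singular $k$-spaces is an action of such a group on $1$-spaces, or is as in (iii). In the other direction, the actions of $\PSL_4(q)$, $\PSU_4(q)$ and $\PSp_4(q)$ on totally singular $2$-spaces, and of $\POm_8^+(q)$ on totally singular $4$-spaces, are equivalent to actions on $1$-spaces. Also, a non-degenerate space isometric to its orthogonal complement gives an imprimitive action. So when $k\ge2$ we may assume that $d\ge5$, and that $d\ge7$ if $G_0$ is orthogonal or if the spaces are non-degenerate with $k\ge3$.

\smallskip\noindent\emph{Case (i) with $k=1$.} If $G_0$ is unitary, then $b\le d+1$ and $n>q^{2d-4}\ge4^{d-2}$. Assume that $G_0$ is not unitary, and first let $q\ge4$. In the linear and symplectic cases, $b\le b(\PGamL_d(q))\le d+2$ and $n>4^{d-1}$. In the orthogonal case, $b\le d+1$ by Lemma~\ref{points}, and $n>4^{d-2}$. For $q\le3$, Proposition~\ref{exact} leaves only the orthogonal groups with $d=4$, or with $q=3$ and $d\in\{5,6\}$. Here $b\le d$ by Lemma~\ref{points}, which suffices since $n\ge36$ if $d=5$ and $n\ge112$ if $d=6$.

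\smallskip\noindent\emph{Case (i) with $k=2$.} If $G_0$ is linear, then $b\le\ce{d/2}+3\le d+1$ and $n>4^{d-2}$. Otherwise $b\le\max\{6,\ce{d/2}+2\}$. For $d\le8$ we have $n>64$. For $d\ge9$ we have $n>4^{d-4}$, so $f(n)\ge d-1\ge b$.

\smallskip\noindent\emph{Case (i) with $k\ge3$ and $G_0$ linear.} Here $n>q^{3(d-3)}$. If $q=2$ then $b\le\fl{d/3}+6$. For $d=6$ we have $n=1395$, and for $d\ge7$ we have $f(n)\ge\fl{3(d-3)/2}+3\ge b$. If $q\ge3$ then $b\le d/3+8\le2d-2$, whilst $n>27^{d-3}>4^{2d-5}$.

\smallskip\noindent\emph{Case (i) with $k\ge3$, non-degenerate spaces.} By Lemma~\ref{nondeg}, $b\le2\ce{d/2}+2$, and we have $n>\frac14|\F|^{k(d-k)}$. If $|\F|\ge3$, then $n>\frac14\cdot27^{d-3}>4^d$, so $f(n)\ge d+3\ge b$. If $|\F|=2$, then $k\ge4$ and $d\ge8$ are even, so $n>4^{2d-9}$ and $f(n)\ge2d-6\ge d+2\ge b$.

\smallskip\noindent\emph{Case (i) with $k\ge3$, totally singular spaces.} The degree exceeds the order of the unipotent radical of the stabiliser, which is at least $2^{k(2d-3k-1)/2}$. By Lemma~\ref{sing}, it therefore suffices to have
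\begin{equation}\label{ts}
k+\ce{d/k}+1\le\fl{k(2d-3k-1)/4}+3,
\end{equation}
with strict inequality when $d=2k\ge12$. This holds for $(k,d)=(3,8)$ and $(4,9)$, and for $d=2k\ge10$. Increasing $d$ by one adds at most one to the left side of \eqref{ts} and at least one to the right. There remain $(k,d)=(3,6)$, $(3,7)$ and $(4,8)$, with $G_0$ not orthogonal in the first and last cases. Here $b$ is at most $6$, $7$, $7$ and $n$ is at least $135$, $1120$, $2295$ respectively.

\smallskip\noindent\emph{Case (ii).} If $q=2$, then either Proposition~\ref{exact} applies, or $G\le\PGamL_2(9)$ has degree $10$ and $b\le4$. If $q\ge4$ then $b\le d+2$ and $n>4^{d-1}$.

\smallskip\noindent\emph{Case (iii).} Let $b_k$ and $n_k$ be the base size and degree of $\PGamL_d(q)$ on $k$-spaces, so that $b\le b_k+1$. If $k\ge2$ then $b_k\le f(n_k)$ by Case (i), and $n\ge4n_k$, so $b\le f(n)$. If $k=1$ then $b\le d+3$, with $b\le d+2$ for $q\le3$. Moreover $n\ge(q^d-1)(q^{d-1}-1)/(q-1)^2$, which exceeds $4^{d-1}$, and exceeds $4^d$ for $q\ge4$.

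\smallskip\noindent\emph{Cases (iv) and (v).} In (iv) the stabiliser in $G_0$ fixes a $1$-space, so $b(G_0)\le b(\PGL_4(q))\le5$. As $G/G_0$ is cyclic, $b\le6$, whilst $n\ge425$. In (v) we have $b(G_0)\le4$. If $q=2$ then $G/G_0\le\Sym(3)$, so $b\le6$, whilst $n\ge1575$. Otherwise $G/G_0$ embeds in the direct product of $\Sym(4)$ and a cyclic group, so $b\le9$, whilst $n\ge36400>4^7$.
\end{proof}

\subsection{Proof of Theorem~\ref{AS}}

By Lemma~\ref{part} and Proposition~\ref{subspace}, we may assume that the action is non-standard. If the socle is alternating or classical, then either $b(G)\le4$, or $b(G)=5$ and $n=1408$, by \cite{BGS,Bur}. If it is exceptional, then $b(G)\le6$ by \cite{BLS}, and $n\ge65$.

If the socle is sporadic then, by \cite{BOW}, either $b(G)\le5$, or $b(G)=6$ and $n\ge276$, or $(G,n,b(G))$ is $(\Ma_{23},23,6)$ or $(\Ma_{24},24,7)$. In the last two cases $f(n)=5$. The only sporadic groups with $n\le16$ are $\Ma_{11}$, which has base size $4$ in degrees $11$ and $12$, and $\Ma_{12}$, which has base size $5>f(12)$. \qed

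\section{Proof of Theorem~\ref{A}: the remaining groups}

The main task here is the affine case.

\begin{prop}\label{affine}
Let $H\le\GL_d(p)$ be irreducible on $V=\F_p^d$, where $p=2$ and $d\ge4$, or $p=3$ and $d\ge10$. Then $b(H)\le\ce{d/2}+1$, unless $H$ has a normal subgroup $\SL_d(p)$, $\Sp_d(p)$, or $\Omega_d^\varepsilon(p)$, with $d\ge6$ in the last case.
\end{prop}

\begin{proof}
By Aschbacher's theorem \cite{Asch}, either $H$ lies in a group of one of the first five types below, or its layer $E(H)$ is quasisimple and absolutely irreducible. In the first five cases we may take $H$ to be the full group of that type.

\smallskip\noindent\emph{Field extensions.} Let $H=\mathrm{\Gamma L}_{d/s}(p^s)$ with $s\ge2$. A basis over $\F_{p^s}$, together with the multiple of one basis vector by a primitive element, is a base of size $d/s+1$.

\smallskip\noindent\emph{Imprimitive groups.} Let $H=\GL_a(p)\wr\Sym(t)$ with $d=at$ and $t\ge2$. Lemma~\ref{wreath} gives $b(H)\le a+\ce{\log_{p^a}t}$. If $a\ge2$, this is at most $a+t-1\le d/2+1$. If $a=1$, then $p=3$ by irreducibility, and $\ce{\log_3d}\le\ce{d/2}$.

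\smallskip\noindent\emph{Tensor products.} Let $H=\GL_a(p)\circ\GL_c(p)$ with $d=ac$ and $2\le a\le c$, and take bases $(u_i)$ and $(w_j)$ of the factors. An element fixing every $u_1\otimes w_j$ has the form $g\otimes1$, and it is trivial if it also fixes $\sum_{i\le a}u_i\otimes w_i$. So $b(H)\le c+1\le d/2+1$.

\smallskip\noindent\emph{Tensor induced groups.} Let $V=U^{\otimes t}$, where $U$ has basis $u_1,\dots,u_a$ and $a,t\ge2$. Take the basis tensors in which at most one factor differs from $u_1$. An element fixing them all permutes the tensor factors trivially and is scalar on each, so is trivial. Hence $b(H)\le t(a-1)+1\le a^t/2+1$.

\smallskip\noindent\emph{Normalisers of extraspecial groups.} Here $p=3$, $d=2^r$ with $r\ge4$, and $H$ has a normal subgroup $R=2^{1+2r}_\pm$ with $H/R\le\GO^\pm_{2r}(2)$. So $|H|\le2^{2r^2+r+2}<3^{d^2/8}$. The fixed space of a non-trivial element of $R$ has codimension at least $d/2$. If $g\in H\setminus R$, then some commutator with $g$ is such an element, so the fixed space of $g$ has codimension at least $d/4$. Thus the proportion of $(d/2)$-tuples of vectors that are not bases is at most $|H|3^{-d^2/8}<1$.

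\smallskip\noindent\emph{Fully deleted permutation modules.} Let $V$ be this module for $\Alt(m)$, with $m\ge5$, and let $H\le\F_p^*\times\Sym(m)$. An element $\lambda\pi$ fixing the images of $e_1-e_2$ and $e_1-e_3$ has $\lambda=1$ and fixes $1$, $2$ and $3$. Add the images of $\sum_{i\in A}(e_i-e_1)$, for $\ce{\log(m-3)}$ subsets $A$ that separate the points of $\{4,\dots,m\}$. This gives $b(H)\le2+\ce{\log(m-3)}$. As $m\le d+2$, this suffices for $d\ge8$, and also for $(m,d)=(5,4)$ and $(7,6)$.

\smallskip\noindent\emph{Other quasisimple groups.} Lee and Liebeck \cite[Theorem 1]{LL} prove that if $E(H)$ is quasisimple and absolutely irreducible, then $b(H)\le6$, unless $E(H)$ is alternating on its fully deleted permutation module, or classical on its natural module over a subfield. This completes the proof for $d\ge9$.

So let $p=2$ and $4\le d\le8$. Then $H$ is almost simple, with socle $T$ say. By \cite{HM,Lub} (see also \cite{BHR}), the possibilities not yet treated or excluded are as follows.
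\[\begin{array}{ll}
d=4:&\Alt(6),\ \Alt(7);\\
d=6:&\PSU_3(3);\\
d=8:&\PSL_2(7),\ \PSL_2(8),\ \PSL_2(17),\text{ and }\Sp_6(2),\ \Alt(9)\text{ on spin modules.}
\end{array}\]
McLaughlin \cite{McL} showed that an irreducible subgroup of $\GL_d(2)$ generated by transvections is $\SL_d(2)$, $\Sp_d(2)$, $\GO_d^\pm(2)$, $\Sym(d+1)$ or $\Sym(d+2)$. Since $H\ne\Sp_4(2)$, it follows that $H$ contains no transvections. For $d=4$ this gives $b(H)\le3$.

If $d=6$ then $H\le\mathrm G_2(2)$. This group has order $12096$ and subdegrees $1,6,24,32$ on the $63$ non-zero vectors. So some two vectors have stabiliser of order $6$, and $b(\mathrm G_2(2))\le4$.

If $d=8$ and $T=\PSL_2(r)$, then $H$ has at most $1512$ subgroups of prime order. Indeed $|H|\le1512$ for $r\le8$, and $\PGL_2(17)$ has $443$ such subgroups. Each has fixed space of dimension at most $6$, so fixes at most $63$ five-dimensional subspaces pointwise. There are $97155>63\cdot1512$ subspaces of this dimension, so $b(H)\le5$.

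In the two spin cases, $H=T<\Omega_8^+(2)$ is transitive on the $120$ non-singular vectors. The stabiliser of such a vector $v$ acts faithfully on $v^\perp/\gen v$, as the maximal subgroup $\mathrm G_2(2)$ or $\Sp_2(8){:}3$ of $\Sp_6(2)$; see \cite{Atlas}. We have seen that both have base size at most $4$, so $b(H)\le5$.
\end{proof}

We shall use the O'Nan--Scott theorem in the following form, as in \cite[Section 4]{MR}. If $G$ is primitive, not affine and not large base, then
\begin{equation}\label{ons}
G\le L\wr\Sym(t)\ \text{ acts on }\Gamma^t,\qquad |\Gamma|=m\ge5,\quad t\ge1,
\end{equation}
where $L$ is primitive and not large base. Either $L$ is of diagonal type, or $L$ is almost simple and $\mathrm{soc}(G)=\mathrm{soc}(L)^t$. In the diagonal case, $b(L)\le\max\{4,\log\log m\}$ by \cite[Proposition 4.1]{MR}.

\begin{proof}[Proof of Theorem~\ref{A}]
First let $G=V{:}H$ be affine with $n=p^d$, so that $b(G)=b(H)+1\le d+1$. If $p^d>4^{d-2}$ then $b(G)\le f(n)$. Otherwise $p=2$ and $d\ge4$, or $p=3$ and $d\ge10$, and we apply Propositions~\ref{affine} and~\ref{exact}.

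Now let $G$ be as in \eqref{ons}. If $t=1$, the result follows from Theorem~\ref{AS} and the bound for diagonal groups. Let $t\ge2$, and note that $f(n)\ge\ce{\log m}+t$. By \cite[Theorem 1]{MR}, either $b(L)\le\ce{\log m}+1$, or $L=\Ma_{24}$, $m=24$ and $b(L)=\ce{\log m}+2$. Since $\ce{\log_mt}\le\max\{1,t-2\}$, Lemma~\ref{wreath} gives $b(G)\le f(n)$ unless $t=2$ and $L=\Ma_{24}$.

In that case $f(n)=7$. Six points of an octad and one point outside it form a base for $\Ma_{24}$. Listing the outside point last or first gives two different regular orbits on $7$-tuples, since the first six entries lie in an octad for only one of the two orderings. So $b(G)\le7$ by Lemma~\ref{wreath}.

Finally, any $d$ vectors of $\F_4^d$, where $d\ge2$, are fixed by a transvection or by a conjugate of the field automorphism. Hence $\mathrm{A\Gamma L}_d(4)$ has base size $d+2=f(4^d)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{B}]
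The listed groups have base size $d+1$ by Proposition~\ref{exact}. Conversely, if $b(G)=\log n+1$ then $G\le\AGL_d(2)$ by \cite[Theorem 4.3]{MR}, and $d\ge3$ as $G$ is not large base. For $d\ge4$ we have $d+1>f(2^d)$, so $G$ can be read from Table~\ref{tab}. For $d=3$, the proper primitive subgroups lie in $\mathrm{A\Gamma L}_1(8)$, which has base size $3$.
\end{proof}

\section{Proof of Theorem~\ref{C}}

In Sections~\ref{structure} and~\ref{bounds}, $G$ is a primitive group of degree $n$ that is not large base, and $b=b(G)>C\log\log n$, where $C$ is a sufficiently large absolute constant. Since $n\ge5$, we have $b>C$.

\subsection{The structure of $G$}\label{structure}

\begin{prop}\label{struct}
The group $G$ is as in Definition~\ref{level}, with $d/k\ge b/4$.
\end{prop}

\begin{proof}
First let $G$ be as in \eqref{ons}. As $t\le\log n$, Lemma~\ref{wreath} gives $b(L)\ge b/2>(C/2)\log\log m$. So $L$ is not of diagonal type. Non-standard actions have base size at most $7$, and actions on partitions are excluded by Lemma~\ref{part}. Hence $L$ has a subspace action. Cases (iv) and (v) in the proof of Proposition~\ref{subspace} have bounded base size. In the others, $b(L)\le d/k+O(1)$ by \cite[Section 3]{HLM} and Lemma~\ref{known}(1). Thus $d/k\ge b/4$, and Definition~\ref{level}(a) holds.

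Now let $G=V{:}H$ be affine, with $n=p^D$. Then $D\ge b-1\ge71$ and $O_p(H)=1$. Let $E$ be the product of the components of $H$ of Lie type in characteristic $p$. We use two results. The first is \cite[Theorem 1.1]{HLM}, which states that $b\le2\log|G|/\log n+24$. The second is Collins' modular analogue of Jordan's theorem \cite{Col}, which implies that $H$ has an abelian normal subgroup $A$ with $|H:AE|\le D^4(D+2)!$. The logarithm of this index is at most $2\log n\log\log n$. Both $A$ and $Z(E)$ are abelian and completely reducible, so have order at most $n$. Writing $\bar S=S/Z(S)$, and summing over the components $S$ of $E$, we obtain
\begin{equation}\label{big}
\sum_S\log|\bar S|\ge(b/2-15-2\log\log n)\log n\ge(b/4+1)\log n.
\end{equation}

Let $X$ be an irreducible $\F_pE$-submodule of $V$, let $K=\End_E(X)$, and let $S_1,\dots,S_j$ be the components of $E$ that act non-trivially on $X$. Over $K$, the module $X$ is a tensor product of absolutely irreducible modules for the $S_i$, of dimensions $d_1\ge\dots\ge d_j\ge2$, say. Therefore
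\begin{equation}\label{small}
\sum_{i\ge2}\log|\bar S_i|\le\sum_{i\ge2}d_i^2\log|K|\le d_1\cdots d_j\log|K|=\log|X|.
\end{equation}
By Clifford's theorem, $V$ is a direct sum of $H$-translates of $X$, and each component acts non-trivially on one of them.

Put $S=S_1$. If $S$ were $H$-conjugate to some $S_i$ with $i\ge2$, then by \eqref{small} the sum in \eqref{big} would be at most $2\log n$, a contradiction. So exactly one conjugate of $S$ acts non-trivially on each translate of $X$. It follows that $V=\bigoplus[V,S']$, where $S'$ runs over the conjugates of $S$. By \eqref{small} again, the components not conjugate to $S$ contribute at most $\log n$ to \eqref{big}. Dividing what remains by the number of conjugates of $S$ gives
\begin{equation}\label{one}
\log|\bar S|\ge(b/4)\log|[V,S]|.
\end{equation}

Let $W$ be an irreducible $\F_pS$-submodule of $[V,S]$, of multiplicity $k$. Put $\F=\End_S(W)$ and $d=\dim_\F W$. Since $|\bar S|\le|\F|^{d^2}$, we get $d/k\ge b/4$ from \eqref{one}. The same inequality shows that the group induced by $S$ on $W$ has base size at least $b/4>6$. It also shows that $\bar S$ is too large to be one of the alternating groups of Lie type. So by \cite[Theorem 1]{LL}, $S$ acts on $W$ as a classical group on its natural module. This module is over $\F$ itself, because $W$ is irreducible over $\F_p$.

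Finally, $N_H(S)$ is irreducible on $[V,S]$. So the $S$-constituents of $[V,S]$ all have multiplicity $k$, and are twists of $W$ by automorphisms of $S$. As $d\ge9$, every automorphism of $\bar S$ is induced by a semilinear map of $W$, possibly composed with a duality in the linear case. Since $S$ is perfect, each twist is therefore isomorphic over $\F_p$ to $W$, or to $W^*$ in the linear case. In particular $S$ is faithful on $W$, and Definition~\ref{level}(b) holds.
\end{proof}

\subsection{The bounds}\label{bounds}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $G$ be as in Proposition~\ref{struct}, with level $\ell$, and put $x=d/k\ge b/4\ge40$. A $d$-space has at most $|\F|^{kd}$ subspaces of dimension $k$, and $|\Gamma|\le|\F|^d$ in case (a2). So $\log_\ell n\le x$, with equality in case (b). Also
\begin{equation}\label{tsmall}
t\le\log n<2^{b/C}\le2^{x/2}.
\end{equation}

For the lower bound, suppose that $bk\le d-3$. In cases (a1) and (a3), Lemma~\ref{lower} shows that any $b$ points of $\Gamma$ are fixed by a non-trivial element of $\bar S$. In case (a2) the same follows from Lemma~\ref{known}(5). Hence any $b$ points of $\Gamma^t$ are fixed by a non-trivial element of the socle. In case (b), any $b$ vectors have at most $bk$ coordinates in $W$ and at most $bk$ in $W^*$, so by Lemma~\ref{lower} they are fixed by a non-trivial element of $S$. These contradictions show that $b\ge(d-2)/k\ge x-2$, and so $b\ge\ce{\log_\ell n}-2$.

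We turn to the upper bounds, starting with case (b). The translates of a homogeneous $S$-component $V_1\cong W^k$ form a system of imprimitivity for $H$ with $t$ summands. The stabiliser of $V_1$ normalises $S$, and so normalises the algebra $\End_S(V_1)$ of $k\times k$ matrices over $\F$. By the Skolem--Noether theorem, it induces a subgroup of the group $P$ of Lemma~\ref{tensor}. Thus $H\le P\wr\Sym(t)$. Now \eqref{tsmall} and Lemmas~\ref{wreath} and~\ref{tensor} give $b(H)\le\ce x+1$, so $b\le\ce{\log_\ell n}+2$.

In case (a), $\ce{\log_\ell n}$ is the number $y$ of Proposition~\ref{regular}. That proposition, with \eqref{tsmall} and Lemma~\ref{wreath}, gives $b\le y+3$. It gives $b\le y+2$ unless $S=\SL(W)$ acts on $k$-spaces and $x<4k+32\le36k$. In that event $b\le x+4\le2x$ and $\log n\ge k(d-k)\ge k^2x/2$. Then $b^3\le8x^3\le16\cdot36^2\log n$, so $b\le C(\log n)^{1/3}$.
\end{proof}

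\begin{proof}[Proof of Corollary~\ref{D}]
If $b(G)>\ce{\log_\ell n}+2$ and $n$ is large in terms of $\ell$, then both hypotheses of Theorem~\ref{C} hold. So $G$ has a level $\ell'$ with $b(G)\le\ce{\log_{\ell'}n}+2$, and hence $\ell'<\ell$. This proves (1).

Suppose that $b(G_i)/\log n_i\to\lambda>0$ with $n_i\to\infty$. By Theorem~\ref{C}, almost all $G_i$ have a level $\ell_i$, and $1/\log\ell_i\to\lambda$. So $\ell_i$ is eventually constant. Conversely, the groups $\AGL_d(\ell)$ give the limit $1/\log\ell$, and the groups of prime order give $0$.
\end{proof}

\subsection{Sharpness}\label{sharp}

The group $\Omega_d^+(2)$ on singular $1$-spaces has level $2$ and degree $n=2^{d-1}+2^{d/2-1}-1$. By Proposition~\ref{exact}, its base size is $d-2=\ce{\log_2n}-2$. The group $\mathrm{A\Gamma L}_d(4)$ has level $4$ and base size $\ce{\log_4n}+2$.

Next let $G=\PGL_d(5)$ act on $k$-spaces, where $k\ge4$ and $d=k^2-1$, so that $\ell=5^{k^2}$. Then $n<2\cdot5^{k(d-k)}$, whence $\ce{\log_\ell n}\le k-1$. Since $k(k+1)(d-k)=d^2-k-1$, we have
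\[n^{k+1}<2^{k+1}5^{d^2-k-1}<\tfrac12\cdot5^{d^2-1}<|G|.\]
So $b(G)\ge k+2\ge\ce{\log_\ell n}+3$. As $\log n<3k^3$, this shows both that the constant $3$ is attained for all large $k$, and that the threshold $(\log n)^{1/3}$ has the right order.

Finally, let $\Sym(2u)$ act on partitions into two parts of size $u\ge3$. This group has no level. A base must separate every pair of the $2u$ points, so has size at least $\log(2u)>\log\log n$. Hence the threshold $\log\log n$ also has the right order.

One constant remains undetermined.

\begin{question}
What is the infimum of the constants $C$ such that all but finitely many primitive groups with $b(G)>C\log\log n$ are large base or have a level?
\end{question}

\end{document}
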